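\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\s}{\mathrm{s}}

\begin{document}
\title{Einstein Gravity from a Gauge Theory\\ on the Fuzzy Four-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{Keywords}: gauge theories, four-dimensional gravity, fuzzy four-sphere, matrix models, commutative limit

\begin{abstract}
We first recall the gauge formulation of four-dimensional gravity with a constrained scalar field, and the geometry of the fuzzy four-sphere of level $N$. Then we construct on this space a polynomial model of finite matrices and prove that its classical commutative limit is General Relativity. Every limit of solutions with bounded derivatives solves the four-dimensional equations. Conversely, every Euclidean or Lorentzian Einstein metric with non-zero cosmological constant is locally the limit of matrices which solve the field equations up to $O(1/N)$. The four-dimensional gauge group needs no enlargement. The limit contains no second vierbein, Abelian field, independent 2-form or higher-spin field, and the vanishing of the torsion follows from the field equations.
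\end{abstract}

\section{Introduction}

A noncommutative spacetime offers a short-distance cutoff, and on the covariant spaces of Snyder--Yang type \cite{Yang,HV} this cutoff respects the isometries. On the other hand, General Relativity can be written as a gauge theory of the de Sitter group, broken to the Lorentz group by a scalar field \cite{MM,SW}. It is therefore natural to ask whether gauging such a space produces Einstein's equations at large distances.

Manolakos, Manousselis and Zoupanos proposed a model of this kind on a fuzzy $dS_4$, constructed explicitly in Euclidean signature \cite{MMZ1,MMZ}. In order to accommodate anticommutators they enlarged the gauge group from $SO(5)$ to $SO(6)\times U(1)$, and in order to obtain a covariant field strength they added a 2-form field. In \cite{MMZ2} they introduced a scalar field, wrote down field equations and arrived at the Palatini action in the commutative limit. This remains the form in which the model is used \cite{RSZ,SZ}. However, that limit is a prescription. The second vierbein is set proportional to the first, the torsion is set to zero, the remaining extra fields are dropped, and commutators with the coordinates are replaced by derivatives. The last rule does not hold for the matrices themselves, since the fuzzy four-sphere approximates a six-dimensional bundle over $S^4$ and carries a tower of higher spins \cite{HR,SS}.

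Other approaches leave the question open too. Yang--Mills matrix models on the basic fuzzy four-sphere do not give realistic gravity at the classical level \cite{SS}, and on related backgrounds the Einstein--Hilbert term is induced at one loop \cite{Stein}. Abe and Nair wrote a matrix action of MacDowell--Mansouri type on the fuzzy $\mathbb{CP}^2$, with gauge group $U(3)$ \cite{AN}. Einstein's equations follow from the type IIB model when the matrices are covariant derivatives, hence of infinite size \cite{HKK}, and a finite regularization of these operators on K\"ahler manifolds was given recently \cite{HST}.

In this article we modify the model of \cite{MMZ,MMZ2} so that its commutative limit can be proved. A real structure of the fuzzy space removes the need for a larger gauge group, and four covariant polynomial constraints, implemented in the action, make the fields four-dimensional. We show that limits of solutions obey Einstein's equations (Statement 1) and that every Einstein metric with $\Lambda\neq0$ arises locally from approximate solutions (Statement 2). For the compact gauge group we also show that large mass terms suffice, with no assumption on Lagrange multipliers (Statement 3). To our knowledge no such result was available on a covariant fuzzy space.

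Several ingredients come from earlier work. Anti-automorphisms were used to define orthogonal and symplectic gauge theories on Moyal space in \cite{Bonora,Bars}, and a charge conjugation that sends $\theta\to-\theta$ removes the extra fields of Moyal gravity in \cite{AC}. Quadratic constraints on covariant coordinates, and the use of a covariant coordinate as a density in the action, appear in \cite{AN} (see also \cite{GS}). The Laplacian of the internal sphere was used in \cite{MO} to suppress the higher spins of a scalar field. The descent of bundles from $\mathbb{CP}^3$ to $S^4$ is familiar from the theory of instantons \cite{Atiyah}.

\section{Gravity as a Gauge Theory}\label{sec:grav}

In this section we put the known formulation of \cite{MM,SW} in a form that covers both signatures and both signs of $\Lambda$.

\subsection{The Gauge Group and its Representation}

Let $\gamma_a$, $a=1,\dots,5$, be Hermitian $4\times4$ matrices with $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. There is a unitary antisymmetric matrix $\Omega$ such that
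\begin{equation}
t(m)=\Omega^{-1}m^{\top}\Omega
\end{equation}
fixes every $\gamma_a$. The involution $t$ reverses products. The $t$-even matrices are spanned by $1$ and the $\gamma_a$, and the $t$-odd ones by the $\gamma_a\gamma_b$ with $a\ne b$. We choose one row of the following table.
\begin{center}
\begin{tabular}{lcccc}
 & $\eta_{IJ}$ & $\varsigma=\eta_{55}$ & $\beta$ & $G$\\ \hline
Euclidean, $\Lambda>0$ & $(+,+,+,+,+)$ & $+1$ & $1$ & $Spin(5)$\\
Euclidean, $\Lambda<0$ & $(-,-,-,-,+)$ & $+1$ & $\gamma_5$ & $Spin(1,4)$\\
Lorentzian, $\Lambda>0$ & $(+,-,-,-,-)$ & $-1$ & $\gamma_1$ & $Spin(1,4)$\\
Lorentzian, $\Lambda<0$ & $(-,+,+,+,-)$ & $-1$ & $i\gamma_1\gamma_5$ & $Spin(2,3)$
\end{tabular}
\end{center}
Put $\Gamma_I=\gamma_I$ if $\eta_{II}=1$ and $\Gamma_I=i\gamma_I$ otherwise, and define the adjoint by $m^*=\beta m^\dagger\beta$. Then $\Gamma_I^*=t(\Gamma_I)=\Gamma_I$, and the group in the last column is
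\begin{equation}
G=\{U:\ U^*U=t(U)U=1\}\,.
\end{equation}

\subsection{4-d Einstein's Gravity}

The fields are a connection $\cA=\cA^*=-t(\cA)$ and a scalar $\phi=\phi^*=t(\phi)$ with $\phi^2=\varsigma$. With $\nabla=d+i[\cA,\cdot\,]$ and $F=d\cA+i\cA\wedge\cA$, the action is
\begin{equation}\label{I}
I=\int\tr(\phi\,F\wedge F)\,.
\end{equation}
Its variation with respect to $\cA$ is $\int\tr(\{\phi,F\}\wedge\nabla\delta\cA)$. Since $\{\phi,F\}$ is self-adjoint and $t$-odd, the field equation is
\begin{equation}\label{SWeq}
\nabla\{\phi,F\}=\nabla\phi\wedge F+F\wedge\nabla\phi=0\,.
\end{equation}
Applying $\nabla$ once more gives
\begin{equation}\label{phieq}
[\phi,F\wedge F]=0\,,
\end{equation}
which is the equation of $\phi$. Thus \eqref{SWeq} is the only independent equation. The metric is
\begin{equation}\label{metric}
g=\tfrac{\varsigma}{4}\tr(\nabla\phi\otimes\nabla\phi)\,.
\end{equation}

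Writing $\phi=\phi^0+\phi^I\Gamma_I$, the condition $\phi^2=\varsigma$ implies $\phi^0\phi^I=0$. On a connected manifold either $\phi=\pm1$ and $g=0$, or $\phi^0=0$. In the second case we can locally take $\phi=\pm\Gamma_5$, the sign being immaterial. Expand $i\cA=\frac14\cA^{IJ}\Gamma_I\Gamma_J$, and $iF$ likewise, and set $e^i=\cA^i{}_5$ and $\omega^{ij}=\cA^{ij}$ for $i,j\le4$. Then
\begin{equation}
g=\varsigma\eta_{ij}e^ie^j\,,\qquad F^{ij}=R^{ij}(\omega)-\varsigma e^i\wedge e^j\,,\qquad F^i{}_5=\mathcal T^i\,,
\end{equation}
where $\mathcal T^i$ is the torsion. The action \eqref{I} is proportional to $\int\epsilon_{ijkl}F^{ij}\wedge F^{kl}$, that is, to the Palatini action with a cosmological and a Gauss--Bonnet term. As $\{\Gamma_K,[\Gamma_I,\Gamma_J]\}$ is totally antisymmetric, \eqref{SWeq} splits into
\begin{equation}
e^{[i}\wedge\mathcal T^{j]}=0\,,\qquad \epsilon_{ijkl}\,e^j\wedge(R^{kl}-\varsigma e^k\wedge e^l)=0\,.
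\end{equation}
Wherever $g$ is non-degenerate, these are equivalent to
\begin{equation}\label{Einstein}
\mathcal T^i=0\,,\qquad \mathrm{Ric}(g)=3g\,.
\end{equation}
In the second and fourth rows of the table the physical metric is $-g$. A constant rescaling then gives any non-zero value of $\Lambda$.

\section{Gauge Theories on the Fuzzy Four-Sphere}

\subsection{The Fuzzy Space and its Commutative Counterpart}\label{sec:space}

Let $j_{ab}=-\frac i4[\gamma_a,\gamma_b]$ and $j_{a6}=-j_{6a}=\frac12\gamma_a$. These matrices generate $SO(6)$, and we denote by $J_{AB}$, $A,B=1,\dots,6$, their representatives on $H_N=\mathrm{Sym}^N\mathbb C^4$, of dimension $d_N=\binom{N+3}{3}$. They satisfy
\begin{equation}\label{so6}
[J_{AB},J_{CD}]=i(\delta_{AC}J_{BD}+\delta_{BD}J_{AC}-\delta_{BC}J_{AD}-\delta_{AD}J_{BC})\,.
\end{equation}
We label the fifteen pairs $A<B$ by $\mu,\nu,\rho$ and abbreviate \eqref{so6} as $[J_\mu,J_\nu]=if_{\mu\nu\rho}J_\rho$. The coordinates $X_a=J_{a6}$ and the noncommutativity tensor $\Theta_{ab}=J_{ab}$ define the fuzzy four-sphere \cite{GKP,CLT}. This is the algebra of \cite{MMZ} in $SO(5)$ notation, with $\lambda=\hbar=1$. We also introduce the signs
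\begin{equation}
p_{a6}=+1\,,\qquad p_{ab}=-1\,.
\end{equation}

The algebra $\mathrm{End}\,H_N$ contains exactly once each $SU(4)$ representation $V_\ell=(\ell,0,\ell)$ with $0\le\ell\le N$, and no other. The symmetric traceless tensor of $SO(6)$ is not among these. Together with the value $\frac34N(N+4)$ of the Casimir operator $J_\mu J_\mu$, this gives
\begin{equation}\label{quad}
J_{AC}\circ J_{BC}=\tfrac14N(N+4)\,\delta_{AB}\,,\qquad M\circ M'\equiv\tfrac12\{M,M'\}\,.
\end{equation}

The commutative counterpart of this algebra is the algebra of functions on $Z=\mathbb{CP}^3$ \cite{HR,SS}. For a unit vector $z\in\mathbb C^4$ put
\begin{equation}
x_{AB}=2z^\dagger j_{AB}z\,,\qquad n_a=x_{a6}\,,\qquad \theta_{ab}=x_{ab}\,.
\end{equation}
At a common eigenvector of $j_{12},j_{34},j_{56}$ one finds $x^2=-1$ for the $6\times6$ matrix $x$, and by covariance this holds everywhere. Hence $n_an_a=1$, and $\theta$ is an orthogonal complex structure on the tangent space of $S^4$ at $n$. The map $\pi:z\mapsto n$ fibres $Z$ over $S^4$, with two-spheres as fibres. The vector fields $L_\mu h(z)=\frac{d}{du}h(e^{-iuj_\mu}z)|_{u=0}$ span the tangent spaces of $Z$ and obey
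\begin{equation}\label{L}
[L_\mu,L_\nu]=-f_{\mu\nu\rho}L_\rho\,,\qquad L_{a6}n_b=-\theta_{ab}\,,\qquad L_{ab}n_c=n_a\delta_{bc}-n_b\delta_{ac}\,.
\end{equation}
We shall need three consequences.

\medskip\noindent a) The combination $\xi_\mu L_\mu$ vanishes at $z$ exactly when the $6\times6$ matrix $\xi$ commutes with $x(z)$. Fifteen functions $\cA_\mu$ split into a \emph{normal} part, which commutes with $x$, and a \emph{tangential} part, which anticommutes with it. They are the components $\cA(L_\mu)$ of a 1-form on $Z$ exactly when they are tangential, that is, when
\begin{equation}\label{tang}
x_{AC}\cA_{BC}+x_{BC}\cA_{AC}=0\,.
\end{equation}

\noindent b) The fields $n_{[a}L_{bc]}$ generate the stabilizer of $n$, which is transitive on the fibre, so they span the vertical directions. The $L_{a6}$ are Hamiltonian vector fields of the $n_a$ for the K\"ahler form $\varpi$ of $Z$. They span the horizontal directions, defined as the $\varpi$-orthogonal complement of the vertical ones.

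\medskip\noindent c) The tensors $\sum_aL_{a6}\otimes L_{a6}$ and $\sum_{a<b}L_{ab}\otimes L_{ab}$ both project to the inverse metric of the unit $S^4$. The first is horizontal. The second is positive definite, and has no mixed components because the isotropy group in $Spin(5)$ acts irreducibly on the four horizontal directions. Therefore $-\sum_\mu p_\mu L_\mu\otimes L_\mu$ is the inverse of a round metric on the fibres. Since the $L_\mu$ preserve the volume, for any unitary or pseudo-unitary connection on $Z$ the operator $\sum_\mu p_\mu\nabla_{L_\mu}\nabla_{L_\mu}$ is the covariant Laplacian of the fibres.

\subsection{From Matrices to Functions}\label{sec:symbols}

Our fields belong to $\mathrm{End}\,H_N\otimes\mathrm{Mat}_4$, with the adjoint $M^*=(1\otimes\beta)M^\dagger(1\otimes\beta)$. Norms are ordinary operator norms. We write
\begin{equation}
\partial_\mu M=i[J_\mu\otimes1,M]\,,\qquad \tau(M)=d_N^{-1}\mathrm{Tr}\tr M\,,
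\end{equation}
and we call a sequence $M_N$ \emph{regular} if $\|\partial_{\mu_1}\cdots\partial_{\mu_k}M_N\|$ is bounded in $N$ for every $k\ge0$. This is the matrix version of having bounded derivatives. Products and derivatives of regular sequences are regular, and so is $Y_\mu=2J_\mu/N$.

With the coherent states $|z\rangle=z^{\otimes N}$ and the invariant probability measure $dz$ on $Z$, the symbol and the quantization maps are \cite{Berezin,Rieffel}
\begin{equation}
\s(M)(z)=\langle z|M|z\rangle\in\mathrm{Mat}_4\,,\qquad Q(h)=d_N\int dz\,|z\rangle\langle z|\otimes h(z)\,.
\end{equation}
Neither map increases norms, and both intertwine $\partial_\mu$ with $L_\mu$. Moreover $\s(Y_\mu)=x_\mu$ and $\tau(M)=\int dz\tr\s(M)$. Thus $Q(h)$ is regular for smooth $h$, and the symbols of a regular sequence are bounded in every $C^k$. For regular $M,M'$ and smooth $h$ we have
\begin{align}
\s(MM')&=\s(M)\s(M')+O(1/N)\quad\text{in every }C^k\,,\label{prod}\\
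\s(Q(h))&=h+O(1/N)\quad\text{in every }C^k\,,\label{sQ}\\
\|M\|&\le\sup\|\s(M)\|+O(1/N)\,.\label{norm}
\end{align}
Estimates of this type are standard, and we derive them in the form that we need.

Complete $z$ to an orthonormal basis $z,w_1,w_2,w_3$, and let $E_k$ represent the generator $zw_k^\dagger$ on $H_N$. Then $E_k|z\rangle=0$. On states with $m$ quanta orthogonal to $z$, the operator $\sum_kE_k^\dagger E_k$ equals $m(N-m+1)$. Hence it is at least $N(1-P)$, where $P=|z\rangle\langle z|$. It follows that
\begin{equation}
N\|(1-P)M|z\rangle\|^2\le\sum_k\|[E_k,M]\|^2\le C\max_\mu\|\partial_\mu M\|^2\,.
\end{equation}
Since $\s(MM')-\s(M)\s(M')=\langle z|M(1-P)M'|z\rangle$, this proves \eqref{prod} in $C^0$. The Leibniz rule extends it to $C^k$.

Both $\s Q$ and $Q\s$ act on $V_\ell$ as multiplication by a number $q_\ell$. Evaluating it on the function $(z_1\bar z_2)^\ell$ gives the known value
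\begin{equation}
q_\ell=\prod_{k=0}^{\ell-1}\frac{N-k}{N+4+k}\,,\qquad 0\le1-q_\ell\le\frac{\ell(\ell+3)}{N}\,.
\end{equation}
The projection on $V_\ell$ is a group average with norm at most $\dim V_\ell=O(\ell^5)$. Applying it to powers of the Casimir operator shows that the components of a regular sequence, or of a smooth function, decay faster than any power of $\ell$, uniformly in $N$. Summation over $\ell$ gives \eqref{sQ} and $\|M-Q\s(M)\|=O(1/N)$, which implies \eqref{norm}.

\subsection{Gauging without Enlarging the Group}\label{sec:real}

The $N$-th tensor power of $t$ restricts to an involution $t_N$ of $\mathrm{End}\,H_N$ that reverses products. It satisfies $t_N(J_\mu)=p_\mu J_\mu$, so it fixes the coordinates and reverses $\Theta_{ab}$. We put $T=t_N\otimes t$. Directly from the definition of the symbol,
\begin{equation}\label{sigma}
\s(TM)(z)=t\big(\s(M)(\sigma z)\big)\,,\qquad \sigma z=\overline{\Omega z}\,,
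\end{equation}
and $Q$ has the corresponding property. The involution $\sigma$ of $Z$ fixes $n$ and reverses $\theta$, so it is the antipodal map of each fibre. Also $\sigma_*L_\mu=-p_\mu L_\mu$.

We introduce covariant versions $\hat J_\mu=J_\mu\otimes1+A_\mu$ of all fifteen generators, and a scalar $\Phi$. We call these fields \emph{admissible} if
\begin{equation}\label{adm}
A_\mu^*=A_\mu\,,\qquad T(A_\mu)=p_\mu A_\mu\,,\qquad \Phi^*=T(\Phi)=\Phi\,.
\end{equation}
The conditions are preserved when $\hat J_\mu$ and $\Phi$ are conjugated by an element of
\begin{equation}
\mathcal G_N=\{U:\ U^*U=T(U)U=1\}\,,
\end{equation}
which is our gauge group. For $G=Spin(5)$ it is $O(4d_N)$ when $N$ is odd and $USp(4d_N)$ when $N$ is even.

Let us see where the anticommutators have gone. A gauge parameter is self-adjoint and $T$-odd. By \eqref{sigma}, the $\sigma$-even part of its symbol is spanned by the ten generators $i\Gamma_I\Gamma_J$ of $G$. The six further generators $\Gamma_I$ and $1$, which were added in \cite{MMZ}, multiply only $\sigma$-odd functions, and these have zero average on every fibre. Therefore the gauge algebra closes at every $N$, while the parameters that depend only on the point of $S^4$ take values exactly in the Lie algebra of $G$.

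The covariant derivative and the field strength are
\begin{equation}
D_\mu M=i[\hat J_\mu,M]\,,\qquad R_{\mu,\nu}=i[\hat J_\mu,\hat J_\nu]+f_{\mu\nu\rho}\hat J_\rho\,.
\end{equation}
In particular $R_{a6,b6}=i([\hat X_a,\hat X_b]-i\hat\Theta_{ab})$ is $i$ times the field strength of \cite{MMZ}, whose 2-form field is our $A_{ab}$. For regular fields with symbols $\cA_\mu$ and $\phi$, eq.~\eqref{prod} shows that, up to $O(1/N)$, $D_\mu$ becomes $\nabla_\mu=L_\mu+i[\cA_\mu,\cdot\,]$ and $R_{\mu,\nu}$ becomes
\begin{equation}
r_{\mu,\nu}=L_\mu\cA_\nu-L_\nu\cA_\mu+i[\cA_\mu,\cA_\nu]+f_{\mu\nu\rho}\cA_\rho\,.
\end{equation}
For tangential $\cA_\mu$ this is $F(L_\mu,L_\nu)$. We call functions on $Z$ admissible if they obey the conditions that \eqref{adm} imposes on symbols. In the tangential case these say that $\cA$ and $\phi$ are self-adjoint and that
\begin{equation}\label{realZ}
\sigma^*\cA=-t(\cA)\,,\qquad \phi\circ\sigma=t(\phi)\,.
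\end{equation}

Finally, consider a connection $\alpha_b(n)\,dn_b$ on $S^4$, with $n_b\alpha_b=0$. By \eqref{L}, its pull-back to $Z$ has components
\begin{equation}
\cA_{a6}=-\theta_{ab}\alpha_b\,,\qquad \cA_{ab}=n_a\alpha_b-n_b\alpha_a\,.
\end{equation}
Thus a four-dimensional gauge field is not a function of the $X_a$ alone, as is also seen in the mode analysis of \cite{SS}. Moreover, the 2-form is made of the same $\alpha_b$. This is the relation that the action has to enforce.

\section{A 4-d Noncommutative Gravity Model}

\subsection{The Action and the Constraints}

With $\hat Y_\mu=2\hat J_\mu/N$, the gravitational term is the $SO(5)$-covariant form of the action of \cite{MMZ,MMZ2},
\begin{equation}\label{S0}
S_0=\tfrac14\epsilon^{abcde}\,\tau\big((\hat Y_{e6}\circ\Phi)\,R_{a6,b6}R_{c6,d6}\big)\,.
\end{equation}
Putting $\Delta=\sum_\mu p_\mu D_\mu D_\mu$, we define the four covariant expressions
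\begin{equation}\label{C}
\begin{aligned}
\cC^{(1)}_{AB}&=\tfrac2N\big(\hat J_{AC}\circ\hat J_{BC}-\tfrac14N(N+4)\delta_{AB}\big)\,,&\quad
\cC^{(2)}_{abc,\nu}&=\hat Y_{[a|6|}\circ R_{bc],\nu}\,,\\
\cC^{(3)}&=\Delta\Phi\,,&
\cC^{(4)}&=\Phi^2-\tfrac14\Delta(\Phi^2)-\varsigma\,.
\end{aligned}
\end{equation}
The first removes the normal components, the second and third remove the dependence on the fibre, and the fourth breaks the symmetry. The term $\Delta(\Phi^2)$ will make the background an exact solution.

Each component of $\cC^{(r)}$ is self-adjoint and has a definite $T$-parity. We introduce auxiliary matrices $\Xi^{(r)}$ with the same indices, index symmetries and reality properties. The action of the model is
\begin{equation}\label{S}
S=S_0+\sum_{r=1}^4\tau\Big(\Xi^{(r)}\cC^{(r)}-\frac1{2\kappa}\,\Xi^{(r)}\Xi^{(r)}\Big)\,,\qquad 0<\kappa\le\infty\,,
\end{equation}
with all indices summed. It is real, polynomial, and invariant under $\mathcal G_N$ and under global $SO(5)$ rotations. For $\kappa=\infty$ the $\Xi^{(r)}$ are Lagrange multipliers. For finite $\kappa$ their equations give $\Xi^{(r)}=\kappa\,\cC^{(r)}$, and the action becomes
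\begin{equation}\label{Smass}
S=S_0+\frac\kappa2\sum_r\tau\big(\cC^{(r)}\cC^{(r)}\big)\,,
\end{equation}
in which the unwanted modes have mass terms.

\subsection{The Field Equations and the Background Solution}\label{sec:eom}

The pairing $\tau(MM')$ is non-degenerate on the admissible fields. The field equations say that the gradient $\mathcal E$ of $S$ with respect to this pairing vanishes. For an approximate solution, we measure the error by the operator norm of $\mathcal E$.

For $G=Spin(5)$ and all $N$ and $\kappa$, the fuzzy sphere itself is an exact solution:
\begin{equation}\label{vac}
A_\mu=0\,,\qquad \Phi=\frac{2X_a\otimes\gamma_a}{\sqrt{N(N+4)}}\,,\qquad \Xi^{(r)}=0\,.
\end{equation}
Indeed, $R_{\mu,\nu}=0$, so $S_0$ is stationary and $\cC^{(2)}=0$, while $\cC^{(1)}=0$ is eq.~\eqref{quad}. From \eqref{so6} one finds $\Delta X_a=(4-4)X_a=0$ and $\Delta\Theta_{ab}=(6-2)\Theta_{ab}$. Since
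\begin{equation}
\Phi^2=1+\frac{2i\,\Theta_{ab}\otimes\gamma_a\gamma_b}{N(N+4)}\,,
\end{equation}
we obtain $\cC^{(3)}=\cC^{(4)}=0$. The limit of \eqref{vac} is $\cA=0$, $\phi=n_a\gamma_a$, for which \eqref{metric} is the round metric.

For general fields, eq.~\eqref{quad} gives
\begin{equation}
\cC^{(1)}_{AB}=Y_{AC}\circ A_{BC}+Y_{BC}\circ A_{AC}+\tfrac2N A_{AC}\circ A_{BC}\,.
\end{equation}
Thus $S$ is the trace of a polynomial in $Y,A,\Phi,\Xi$ and their $\partial_\mu$-derivatives, whose coefficients are polynomials in $1/N$ and $1/\kappa$. Dropping the terms with $1/N$ or $1/\kappa$ and replacing matrices by functions gives the functional
\begin{equation}\label{Sbar}
\begin{aligned}
\bar S&=\bar S_0+\sum_r\int dz\tr\big(\chi^{(r)}c^{(r)}\big)\,,\\
\bar S_0&=\tfrac14\epsilon^{abcde}\int dz\,n_e\tr(\phi\,r_{a6,b6}r_{c6,d6})\,.
\end{aligned}
\end{equation}
Here $c^{(1)}_{AB}$ is the left-hand side of \eqref{tang} and, with $\bar\Delta=\sum_\mu p_\mu\nabla_\mu\nabla_\mu$,
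\begin{equation}
c^{(2)}_{abc,\nu}=n_{[a}r_{bc],\nu}\,,\qquad c^{(3)}=\bar\Delta\phi\,,\qquad c^{(4)}=\phi^2-\tfrac14\bar\Delta(\phi^2)-\varsigma\,.
\end{equation}

The computation of $\mathcal E$ uses only the Leibniz rule, the cyclicity of $\tau$ and $\tau(\partial_\mu M)=0$. The same rules hold for $L_\mu$ and $\int dz\tr$. So for regular fields $\mathcal E$ is regular, and \eqref{prod} gives
\begin{equation}\label{limit}
S=\bar S+O(N^{-1}+\kappa^{-1})\,,\qquad \s(\mathcal E)=\bar{\mathcal E}+O(N^{-1}+\kappa^{-1})\,.
\end{equation}
Here $\bar S$ and its gradient $\bar{\mathcal E}$ are evaluated on the symbols $(\cA_\mu,\phi,\chi)$ of $(A_\mu,\Phi,\Xi)$, and we assume $\kappa\ge1$. No restriction has been placed on the higher-spin content of the fields.

\section{The Commutative Limit}

From now on $\kappa=\kappa_N\to\infty$, the value $\kappa=\infty$ being allowed unless stated otherwise.

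\subsection{Reduction to Four Dimensions}\label{sec:red}

Let us first solve $c^{(r)}=0$ for smooth admissible fields on $Z$. By a) and b) of section \ref{sec:space}, the first two constraints say that $\cA$ is a connection on $Z$ and that $\iota_VF=0$ for every vertical vector $V$. In particular $\cA$ is flat on each fibre. The fibres are simply connected, so the solutions $\psi:\pi^{-1}(n)\to\mathbb C^4$ of $d\psi+i\cA\psi=0$ along the fibre form a four-dimensional space $W_n$. These spaces make up a smooth bundle $W$ over $S^4$.

We claim that $W$ has structure group $G$. Define the antiunitary map $K$ of $\mathbb C^4$ by $(Ku)^\top\Omega u'=u^\dagger\beta u'$. It satisfies $KmK^{-1}=t(m^*)$, and hence $K^2=\pm1$. By the self-adjointness of $\cA$ and by \eqref{realZ}, the expressions
\begin{equation}
\langle\psi,\psi'\rangle=\psi(z)^\dagger\beta\psi'(z)\,,\qquad B(\psi,\psi')=\psi(\sigma z)^\top\Omega\psi'(z)
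\end{equation}
are constant along the fibre, and $\mathcal K\psi=K(\psi\circ\sigma)$ maps $W_n$ to itself. Exchanging $z$ and $\sigma z$ shows that $B$ is antisymmetric. Also $B(\mathcal K\psi,\psi')=\langle\psi,\psi'\rangle$ and $\mathcal K^2=K^2$.

If $K^2=-1$, such a structure is a quaternionic Hermitian space, classified by its signature. If $K^2=1$, it is the complexification of a real symplectic space, which is unique. In both cases $W_n$ is isomorphic to $(\mathbb C^4,\beta,\Omega)$, which proves the claim. A local $G$-frame of $W$ is a matrix function $U$ with
\begin{equation}\label{U}
U^*U=1\,,\qquad t(U\circ\sigma)\,U=1\,,
\end{equation}
and such gauge transformations preserve admissibility.

In this frame $\cA$ has no vertical component. Then $\iota_VF=0$ says that its Lie derivative along vertical fields vanishes, so $\cA$ is the pull-back of a 1-form on the base. By c), $\bar\Delta$ is now the ordinary Laplacian of the fibre. Thus $c^{(3)}=0$ makes $\phi$ constant on the fibres, and $c^{(4)}=0$ becomes $\phi^2=\varsigma$. Finally \eqref{realZ} reduces to $t(\cA)=-\cA$ and $t(\phi)=\phi$. We conclude that \emph{the solutions of the constraints are exactly the pull-backs of the fields of section \ref{sec:grav}}.

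Next we evaluate the action. Let $\upsilon$ be the 2-form on $Z$ which annihilates horizontal vectors and satisfies $dz=\pi^*\mathrm{vol}_{S^4}\wedge\upsilon$. Its integral over a fibre is $3/8\pi^2$. For $u$ tangent to $S^4$, the vector $u_aL_{a6}$ is the horizontal lift of $\theta u$, by \eqref{L}. Since $\theta$ has unit determinant on the tangent space, it drops out of $\bar S_0$. For every tangential $\cA$ we obtain
\begin{equation}\label{S06}
\bar S_0=\int_Z\tr(\phi\,F\wedge F)\wedge\upsilon\,.
\end{equation}
On solutions of the constraints this equals $\frac{3}{8\pi^2}I$.

\subsection{From Matrices to Einstein Metrics}\label{sec:onlyif}

\textbf{Statement 1.} \emph{Let $(A_\mu,\Phi,\Xi)$ be a regular admissible sequence with $\|\mathcal E\|\to0$, for instance a regular sequence of exact solutions. Every subsequence has a further subsequence along which the symbols converge in $C^\infty$. The limit $(\cA,\phi)$ is the pull-back of a $G$-connection and a scalar on $S^4$ which solve \eqref{SWeq}, and $S\to\frac{3}{8\pi^2}I$. Wherever the metric \eqref{metric} is non-degenerate, the torsion vanishes and $\mathrm{Ric}(g)=3g$.}

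\medskip
The symbols are bounded in every $C^k$, so the Arzel\`a--Ascoli theorem gives the subsequence. By \eqref{limit}, the limit is a critical point of $\bar S$. The equations of the $\chi^{(r)}$ are the constraints, so the limit is a pull-back by section \ref{sec:red}.

Now let $w$ be a 1-form on $S^4$ with $w=w^*=-t(w)$, supported in a patch that carries a frame $U$. Vary $\cA$ by $U(\pi^*w)U^{-1}$, keeping $\phi$ fixed. The varied fields are still pull-backs, so all $c^{(r)}$ remain zero and the multipliers do not contribute. Hence $\delta I=0$ for all such $w$, which is \eqref{SWeq}. The convergence of the action follows from \eqref{limit} and \eqref{S06}, and the last assertion is \eqref{Einstein}.

\subsection{From Einstein Metrics to Matrices}

\textbf{Statement 2.} \emph{Let $(\cA,\phi)$ be a smooth solution of \eqref{SWeq} on the trivial bundle over $S^4$. There is a regular admissible sequence $(A_\mu,\Phi,\Xi)$ such that the symbols of $A_\mu$ and $\Phi$ equal the pull-back of $(\cA,\phi)$ up to $O(1/N)$, and}
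\begin{equation}\label{res}
\|\mathcal E\|=O(N^{-1}+\kappa^{-1})\,.
\end{equation}
\emph{In particular, every Euclidean or Lorentzian Einstein metric with $\Lambda\ne0$, given near a closed four-ball, is obtained in this way on a hemisphere, up to a constant factor.}

\medskip
We have to show that the pull-back is stationary under \emph{all} variations, including those of the higher-spin modes. For this purpose we construct the multipliers one at a time, with $\chi^{(3)}=0$.

\emph{The equation of $\phi$.} Write $F\wedge F=\mathcal P\,\mathrm{vol}_{S^4}$. The function $\mathcal P$ is self-adjoint and $t$-even, and it commutes with $\phi$ by \eqref{phieq}. Take
\begin{equation}
\chi^{(4)}=-\tfrac{\varsigma}{2}\,\phi\,\mathcal P\,.
\end{equation}
This is a pull-back, so $\bar\Delta\chi^{(4)}=0$. The equation of $\phi$ is then $\mathcal P+\{\chi^{(4)},\phi\}=0$, and it is satisfied. The term with $\chi^{(4)}$ does not enter the equation of $\cA_\mu$, because $\bar\Delta(\phi^2)=0$ for every $\cA_\mu$ when $\phi^2=\varsigma$.

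\emph{Tangential variations of $\cA$.} Normalize the K\"ahler form so that it agrees with $\upsilon$ on the fibres. By b), $\varpi=\upsilon+\varpi_H$, where $\varpi_H$ has only horizontal components. Eq.~\eqref{S06} gives
\begin{equation}
\delta\bar S_0=\int_Z\tr(\{\phi,F\}\wedge\nabla\delta\cA)\wedge\varpi-\int_Z\tr(\{\phi,F\}\wedge\delta F)\wedge\varpi_H\,.
\end{equation}
The first integral vanishes after an integration by parts, by $d\varpi=0$ and \eqref{SWeq}. In the second, $\{\phi,F\}\wedge\varpi_H$ is a horizontal 4-form, so only the purely vertical component of $\delta F$ contributes. By b), this component is a linear combination, with smooth coefficients, of the quantities
\begin{equation}
\delta c^{(2)}_{abc,\nu}=\delta F(n_{[a}L_{bc]},L_\nu)\,.
\end{equation}
Hence there is a smooth $\chi^{(2)}$ whose contribution cancels the second integral for every tangential $\delta\cA$. We may replace it by its self-adjoint part of the required parity, since $\delta\bar S_0$ is real and opposite parities are orthogonal.

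\emph{Normal variations of $\cA$.} What remains of the variation has the form $\int dz\tr(\zeta_{BC}\,\delta\cA_{BC})$, with $\zeta$ admissible and antisymmetric in $B,C$. It vanishes for tangential $\delta\cA$, so the $6\times6$ matrix $\zeta$ commutes with $x$. Then
\begin{equation}
\chi^{(1)}=\tfrac12\,\zeta x
\end{equation}
is symmetric. Its contribution is $2\int dz\tr\big((\chi^{(1)}x)_{BC}\,\delta\cA_{BC}\big)$, which cancels the remainder because $x^2=-1$.

We have found a smooth admissible solution of $\bar{\mathcal E}=0$. Put $A_\mu=Q(\cA_\mu)$, $\Phi=Q(\phi)$ and $\Xi=Q(\chi)$. By \eqref{sQ} and \eqref{limit} the symbol of $\mathcal E$ is $O(N^{-1}+\kappa^{-1})$, and \eqref{norm} turns this into \eqref{res}.

For the last assertion, rescale the metric so that $\mathrm{Ric}=3g$ and choose the corresponding row of the table. A vierbein, its Levi-Civita connection and $\phi=\Gamma_5$ solve \eqref{SWeq} near the closed unit ball. Since \eqref{SWeq} involves only exterior derivatives and products, it is preserved by pull-back under any smooth map. We use the map $(n_1,\dots,n_5)\mapsto(n_1,\dots,n_4)$ from $S^4$ to the ball. It gives a smooth solution on the whole of $S^4$, and it is a diffeomorphism on each open hemisphere. The metric degenerates on the equator. In the Lorentzian case some degeneration is unavoidable, since $S^4$ admits no Lorentzian metric.

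\subsection{Decoupling by the Mass Terms}

Statement 1 assumes that the auxiliary fields are regular. For finite $\kappa$ this means that the constraints are violated only at order $1/\kappa$. For the compact gauge group the assumption can be removed.

\medskip
\noindent\textbf{Statement 3.} \emph{Let $G=Spin(5)$, $\kappa_N\to\infty$ and $\kappa_N/N\to0$. Let $(A_\mu,\Phi)$ be a regular admissible sequence on which the action \eqref{Smass} is bounded above and its gradient tends to zero in norm. Then all conclusions of Statement 1 hold for $(A_\mu,\Phi)$.}

\medskip
Let $v_N=(\cA_N,\phi_N)$ be the symbols, and pass to a subsequence that converges in $C^\infty$. Denote by $c$ the collection of all $c^{(r)}$ and put $\varepsilon_N=\|c(v_N)\|_{L^2}$. By \eqref{prod},
\begin{equation}\label{Seps}
S=\bar S_0(v_N)+\tfrac\kappa2\varepsilon_N^2+O(\kappa/N)\,.
\end{equation}
Hence $\varepsilon_N\to0$, and the limit $v_\infty$ is a pull-back. As in \eqref{limit}, the hypothesis on the gradient gives, for all admissible variations $w$,
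\begin{equation}\label{test}
\big|\bar S_0'(v_N)w+\kappa\big(c(v_N),c'(v_N)w\big)_{L^2}\big|\le o(1)\sup\|w\|\,,
\end{equation}
where the prime denotes the linearization. The difficulty is the large factor $\kappa$ in the second term.

We call a sequence of functions \emph{small} if it is bounded in every $C^k$ and is $O(\varepsilon_N^\vartheta)$ in $L^2$ for every $\vartheta<1$. By the Sobolev interpolation inequalities, it is then $O(\varepsilon_N^\vartheta)$ in every $C^k$ for every $\vartheta<1$. In particular $c(v_N)$ is small. In the first three steps we construct exact solutions $v_N^0$ of the constraints such that $v_N-v_N^0$ is small.

\emph{Step 1.} The normal part of $\cA_N$ is a linear algebraic function of $c^{(1)}$. It is small, and we remove it. The resulting connection has small $\iota_VF$.

The bundle $W$ of $v_\infty$ has trivial pull-back, and $\pi^*$ is injective on $H^4(S^4;\mathbb Z)$. So its second Chern class vanishes, and it is trivial as a $Spin(5)$-bundle. After one global transformation of the type \eqref{U}, under which $\bar S_0$ is invariant and $c$ is covariant, we may assume that $\cA_\infty$ has no vertical component.

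\emph{Step 2.} The covariant Laplacians of $\cA_N$, acting on $\mathbb C^4$-valued functions on the fibres, converge to the ordinary Laplacian. For large $N$ they have exactly four eigenvalues near zero, separated from the rest by a uniform gap. The corresponding spectral projection depends smoothly on the base point. Applying it to the constant frame gives a matrix function $\Psi_N$ with $\Psi_N\to1$ in $C^\infty(Z)$. The projection commutes with $\mathcal K$, so $U_N=\Psi_N(\Psi_N^\dagger\Psi_N)^{-1/2}$ satisfies \eqref{U}.

Suppose that the curvature on a fibre is bounded by a sufficiently small $\varrho$. The radial gauges on two overlapping caps have potentials of order $\varrho$. Their transition function is within $O(\varrho)$ of a constant in $C^1$, so they glue to a global gauge with potential $O(\varrho)$. By the min-max principle the four lowest eigenvalues are $O(\varrho^2)$. Consequently the vertical covariant derivative of $\Psi_N$ is small, and so is that of $U_N$. In the frame $U_N$ the vertical part of $\cA_N$ is therefore small, and we remove it.

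\emph{Step 3.} For the remaining horizontal 1-form, $\iota_VF$ is the Lie derivative along $V$. By the Poincar\'e inequality on the fibres, this 1-form differs by a small amount from the pull-back of its fibre average. Similarly, the smallness of $c^{(3)}$ shows that $\phi_N$ differs by a small amount from its fibre average $\bar\phi_N$. Then the smallness of $c^{(4)}$ shows that $\bar\phi_N^2-1$ is small. We take the averaged connection and the scalar $\bar\phi_N(\bar\phi_N^2)^{-1/2}$, which have the correct reality properties by \eqref{realZ}. Transforming back with $U_N$ gives $v_N^0$.

\emph{Step 4.} Use \eqref{test} with $w=v_N-v_N^0$, which is $O(\varepsilon_N^{3/4})$ in $C^2$. Since $c(v_N^0)=0$, Taylor's formula gives $c'(v_N)w=c(v_N)+O(\varepsilon_N^{3/2})$. Therefore
\begin{equation}\label{rate}
\kappa\varepsilon_N^2\big(1-C\varepsilon_N^{1/2}\big)\le C\varepsilon_N^{3/4}\,,\qquad\text{so that}\qquad \kappa\,\varepsilon_N^{5/4}=O(1)\,.
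\end{equation}
Next use \eqref{test} with the variation $w_N=U_N(\pi^*w)U_N^{-1}$ of the connection, where $w$ is a 1-form on $S^4$ as in section \ref{sec:onlyif}. It satisfies $c'(v_N^0)w_N=0$, and so $c'(v_N)w_N=O(\varepsilon_N^{3/4})$. By \eqref{rate}, the second term of \eqref{test} is $O(\kappa\varepsilon_N^{7/4})=O(\varepsilon_N^{1/2})$, which tends to zero. Hence $\bar S_0'(v_\infty)\pi^*w=0$ for all $w$, which is \eqref{SWeq}. Finally \eqref{rate} gives $\kappa\varepsilon_N^2\to0$, and \eqref{Seps} shows that $S\to\frac{3}{8\pi^2}I$. This completes the proof.

\section{Summary and Conclusions}

We constructed a gauge theory of gravity on the fuzzy four-sphere whose action is a polynomial in finite matrices and preserves the $SO(5)$ symmetry of the space. The antipodal map of the internal sphere acts on the matrices as a transposition. With its help the gauge algebra closes at every $N$, although the four-dimensional gauge group remains $Spin(5)$, $Spin(1,4)$ or $Spin(2,3)$. The 2-form field of \cite{MMZ} turns out to be a set of components of the connection, and the higher-spin modes are removed by terms of the action.

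The commutative limit was then derived in both directions. Limits of regular solutions obey the four-dimensional field equations, and every Einstein metric with $\Lambda\ne0$ is locally the limit of matrices that solve the equations up to $O(1/N)$, provided $\kappa\ge N$. The conditions imposed by hand in \cite{MMZ,MMZ2} thus follow from the reality conditions and the field equations. For the compact group, a bounded action is enough to make the higher spins of regular solutions decouple.

The scope of these results should be kept in mind. They are classical, and they concern sequences with bounded derivatives. The sphere \eqref{vac} is an exact solution at every $N$, but the matrices associated with a general Einstein metric are approximate solutions, and we have not shown that they can be corrected to exact ones. Diffeomorphism invariance is recovered only in the limit. Also, the Lorentzian signature belongs to the gauge group and to the resulting metric, while the background algebra is the compact one. The existence of further exact solutions, the coupling to matter and the quantum theory are left open.

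\end{document}
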